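\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Thin knots, L-space knots and reducible surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cabling Conjecture for every knot with thin knot Floer homology, and hence for every quasi-alternating knot. We also prove it for every L-space knot whose Alexander polynomial lies outside an explicit family, which we are not able to eliminate. Consequently it holds for an L-space knot of genus $g$ whenever $g\le 19$ or $2g-1$ is a prime power. Without exception, surgery on an L-space knot or a fibered positive knot has at most two prime summands.
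\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-trivial knot of genus $g$ in $S^3$, and let $S^3_r(K)$ be the result of $r$--surgery on $K$. The \emph{Cabling Conjecture} of Gonz\'alez-Acu\~na and Short \cite{GS} asserts that $S^3_r(K)$ is reducible only when $K$ is a cable knot, possibly a torus knot, and $r$ is the slope of the cabling annulus. It holds for torus knots \cite{Moser} and satellite knots \cite{Sch}, so what remains is to show that hyperbolic knots have no reducible surgeries. This is known, for instance, for alternating knots \cite{MT} and strongly invertible knots \cite{EM}. Greene \cite{Greene} proved the conjecture when the surgery is a connected sum of lens spaces. In general a reducing slope is an integer $p$ \cite{GL}, and $|p|\le 2g-1$ if $K$ is hyperbolic \cite{MS}.

We call $K$ an \emph{L-space knot} if, after mirroring if necessary, some positive surgery on it is an L-space. We always take this mirror. Such a knot is fibered \cite{Ni}. Baker and Motegi \cite{BM}, extending a theorem of Krcatovich \cite{Krc}, showed that an L-space knot is never a non-trivial band sum, by combining Floer homology with the rigidity of fibered knots. Here we use the same combination to look for essential spheres in the surgeries on the knot.

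We call $K$ \emph{thin} if its knot Floer homology is supported in a single diagonal grading. Three earlier results on a hyperbolic knot $K$ with $S^3_p(K)$ reducible all stop at the extreme slope $2g-1$.
\begin{itemize}
\item If $K$ is an L-space knot, then $p=2g-1$ (Hom--Lidman--Zufelt \cite{HLZ}).
\item If $K$ is a positive knot, then $p=2g-1$ (Lidman--Sivek \cite{LS}).
\item If $K$ is thin, then $K$ is an L-space knot (DeYeso \cite{DeY}).
\end{itemize}
This note studies that slope. Our first result completes DeYeso's theorem. It does not require knowing whether thin hyperbolic L-space knots exist.

\begin{theorem}\label{thm:thin}
Every thin knot satisfies the Cabling Conjecture.
\end{theorem}

Quasi-alternating knots are thin \cite{MO}, so we have:

\begin{corollary}\label{cor:qa}
Every quasi-alternating knot satisfies the Cabling Conjecture.
\end{corollary}

Alexander polynomials are normalized to be symmetric with value $1$ at $t=1$. Put $[n]=t^{n/2}-t^{-n/2}$, so that the torus knot $T_{a,b}$ has polynomial $\Delta_{a,b}=[ab][1]/([a][b])$. For a finite set $N$ of positive odd integers put
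\[
E_N(t)=1+[1]\sum_{m\in N}[m].
\]
This is a symmetric Laurent polynomial. If $N\ne\emptyset$, its top term is $t^d$ with $d=(1+\max N)/2$.

\begin{theorem}\label{thm:lspace}
Suppose a hyperbolic L-space knot $K$ of genus $g$ has a reducible surgery. Then $2g-1=ab$ for coprime integers $3\le a<b$, and there is a non-empty set $N$ of positive odd integers less than $b/a$ such that:
\begin{enumerate}
\item $\Delta_K(t)=\Delta_{a,b}(t)\,E_N(t^a)+[1][ab]$;
\item every prime factor of the integer $\prod_{\beta^b=1}E_N(\beta)$ divides $ab$;
\item $b<43\,a\,(d+1)^2$, where $d=(1+\max N)/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:genus}
An L-space knot of genus $g$ satisfies the Cabling Conjecture if $g\le19$, or if $2g-1$ is a prime power.
\end{corollary}

We do not know how to exclude all the polynomials in Theorem~\ref{thm:lspace}, so the conjecture is not settled here for every L-space knot.

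Both theorems begin with the following statement about arbitrary fibered knots.

\begin{theorem}\label{thm:fibered}
Let $K$ be a fibered knot of genus $g\geq1$ with $S^3_{2g-1}(K)$ reducible. Then this manifold has exactly two prime summands. Their first homology groups have coprime orders $a,b\ge3$, and $\Delta_{a,b}$ divides $\Delta_K$.
\end{theorem}

A well-known weakening of the Cabling Conjecture says that a surgery has at most two prime summands. Zufelt \cite{Zuf} proved this for closures of positive braids.

\begin{corollary}\label{cor:two}
Every surgery on an L-space knot or on a fibered positive knot has at most two prime summands. A fibered positive knot of genus $g$ satisfies the Cabling Conjecture unless its Alexander polynomial is divisible by some $\Delta_{a,b}$ with $a,b\ge3$ and $ab=2g-1$.
\end{corollary}

The tools we add to \cite{HLZ,LS,DeY} are classical: Grushko's theorem, twisted homology, and the signature invariants of Casson and Gordon. The main new step, in Section~\ref{sec:sign}, is to compare the additivity of these invariants under connected sum with the sign of the Alexander polynomial between consecutive roots of unity.

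\section{Proofs of Theorems~\ref{thm:thin} and \ref{thm:fibered} and Corollary~\ref{cor:two}}

The \emph{rank} of a group is the least size of a generating set, and $G'$ is the commutator subgroup of $G$.

\begin{proposition}\label{prop:rank}
Let $K$ be a fibered knot of genus $g$, and suppose $S^3_p(K)=Y_1\#\cdots\#Y_n$ with $p>0$. Let $a_i=|H_1(Y_i)|$ and let $r_i$ be the rank of $\pi_1(Y_i)'$. Then
\[
2g-1\ \ge\ p\Bigl(n-1+\sum_{i=1}^n\frac{r_i-1}{a_i}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $G_i=\pi_1(Y_i)$ and $G=G_1*\cdots*G_n$. The knot group surjects onto $G$, and its commutator subgroup is free of rank $2g$. Hence $G'$ has rank at most $2g$.

View $G$ as the fundamental group of a star of groups, with trivial group at the center and $G_i$ at the $i$-th leaf. The subgroup $G'$ is normal of index $p$, and $G'\cap G_i=G_i'$ because $H_1(Y_i)$ injects into $G/G'$. The covering graph of groups therefore has $np$ edges, $p$ central vertices, and $p/a_i$ vertices with group $G_i'$ for each $i$. So $G'$ is the free product of $p/a_i$ copies of each $G'_i$ and a free group of rank $1+(n-1)p-\sum p/a_i$. By Grushko's theorem, rank is additive under free products, and the inequality follows.
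\end{proof}

Now let $K$ be any knot, and suppose $M=S^3_p(K)=Y_1\#Y_2$ with $|H_1(Y_1)|=a$ and $|H_1(Y_2)|=b$. Since $H_1(M)\cong\Z/p$ is generated by the meridian $\mu$, the integers $a,b$ are coprime and $p=ab$. A $p$-th root of unity $\zeta$ in a field $\Bbbk$ defines a character $\mu\mapsto\zeta$ and a local system $\Bbbk_\zeta$ on $M$. The restriction to $Y_1$ is determined by $\zeta^b$, and the restriction to $Y_2$ by $\zeta^a$. Call $\zeta$ \emph{mixed} if $\zeta^a\ne1$ and $\zeta^b\ne1$. The complex roots of $\Delta_{a,b}$ are exactly the mixed roots of unity, and they are simple.

The next lemma is standard.

\begin{lemma}\label{lem:twisted}
Let $A$ be a Seifert matrix for $K$ and let $\zeta\neq1$ be a $p$-th root of unity in $\Bbbk$. The nullity of $\zeta A-A^T$ is
\[
\dim H_1(Y_1;\Bbbk_\zeta)+\dim H_1(Y_2;\Bbbk_\zeta)+\varepsilon,
\]
where $\varepsilon=1$ if $\zeta$ is mixed and $\varepsilon=0$ otherwise. In particular $\Delta_{a,b}$ divides $\Delta_K$.
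\end{lemma}

\begin{proof}
Let $X$ be the exterior of $K$. The nullity is $\dim H_1(X;\Bbbk_\zeta)$. The character is non-trivial on the surgery solid torus and on its boundary, so both are acyclic and $H_1(X;\Bbbk_\zeta)\cong H_1(M;\Bbbk_\zeta)$. The Mayer--Vietoris sequence of the summing sphere reads
\[
0\to H_1(Y_1;\Bbbk_\zeta)\oplus H_1(Y_2;\Bbbk_\zeta)\to H_1(M;\Bbbk_\zeta)\to\Bbbk\to H_0(Y_1;\Bbbk_\zeta)\oplus H_0(Y_2;\Bbbk_\zeta).
\]
The last map is zero if $\zeta$ is mixed and injective otherwise. Taking $\Bbbk=\mathbb C$ shows that every mixed root of unity is a root of $\Delta_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibered}]
Let $p=2g-1$, and let $Y_1\#\cdots\#Y_n$ be the prime decomposition of $S^3_p(K)$. As the first homology is finite, $n\ge2$. The orders $a_i$ are odd and pairwise coprime, and Proposition~\ref{prop:rank} gives
\begin{equation}\label{eq:rank}
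1\ \ge\ n-1+\sum_{i=1}^n\frac{r_i-1}{a_i}.
\end{equation}
If $a_i>1$, the $i$-th term of the sum is at least $-1/3$, with equality only if $a_i=3$. If $a_i=1$, then $\pi_1(Y_i)$ is perfect, and it is non-trivial by the Poincar\'e Conjecture. In that case $r_i\ge2$ and the $i$-th term is at least $1$.

If some $a_i$ were $1$, the right side of \eqref{eq:rank} would be at least $n-(n-1)/3>1$. So every $a_i\ge3$. The right side is then strictly greater than $n-1-n/3$, which forces $n=2$. Lemma~\ref{lem:twisted} gives the divisibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Suppose a thin hyperbolic knot $K$ has a reducible surgery. By \cite{DeY} and \cite{HLZ}, $K$ is an L-space knot and the slope is $2g-1$. By \cite{Ni} and Theorem~\ref{thm:fibered}, $\Delta_K$ vanishes at some $(2g-1)$-st root of unity.

Ozsv\'ath and Szab\'o \cite[Theorem~1.2]{OS} showed that the knot Floer homology of an L-space knot has rank at most one in each Alexander grading. They also showed that if consecutive generators differ by $n$ in Alexander grading, then they differ by $1$ or $2n-1$ in Maslov grading. For a thin knot the two differences agree, so $n=1$. Thus $\Delta_K=\Delta_{2,2g+1}$, whose roots are $(4g+2)$-nd roots of unity other than $1$. Since $2g-1$ and $4g+2$ are coprime, this is a contradiction.
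\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
For a hyperbolic knot, the reducing slope is $2g-1$ by \cite{HLZ} or \cite{LS}, and Theorem~\ref{thm:fibered} gives both statements. Any other knot satisfies the Cabling Conjecture. Its reducible surgery, if it has one, is the sum of a lens space and a non-integral surgery on the companion, and the latter is irreducible \cite{GL}.
\end{proof}

\section{The Alexander polynomial}

By \cite[Corollary~1.3]{OS}, the non-zero coefficients of the Alexander polynomial of an L-space knot are $\pm1$ and alternate in sign, and the top term is $t^g$. We determine when such a polynomial can have the factor required by Theorem~\ref{thm:fibered}.

\begin{proposition}\label{prop:poly}
Let $K$ be an L-space knot of genus $g$. Suppose $2g-1=ab$ with $a,b\ge3$ coprime, and that $\Delta_{a,b}$ divides $\Delta_K$. After exchanging $a$ and $b$ if necessary, $a<b$ and
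\begin{equation}\label{eq:form}
\Delta_K(t)=\Delta_{a,b}(t)\bigl(E_N(t^a)+[a][b]\bigr)
\end{equation}
for a possibly empty set $N$ of positive odd integers less than $b/a$.
\end{proposition}

\begin{proof}
Put $p=ab$ and $h=(a+b)/2$. Expand
\[
\frac{t^g\Delta_K(t)}{1-t}=\sum_{s\ge0}f(s)t^s,\qquad \frac{t^g\Delta_{a,b}(t)}{1-t}=\sum_{s\ge0}f_0(s)t^s .
\]
The function $f$ takes values in $\{0,1\}$. The genus of $T_{a,b}$ is $g-h$, so $f_0(s)=1$ if $s-h$ lies in the semigroup generated by $a$ and $b$, and $f_0(s)=0$ otherwise. By the symmetry of the two polynomials, $f(p-s)=1-f(s)$ and $f_0(p-s)=1-f_0(s)$ for $0\le s\le p$. Moreover $f(0)=1$, $f_0(0)=0$, and both functions equal $1$ for $s>p$.

Define $e\colon\Z/p\to\Z$ by $e(0)=0$ and $e(s)=f(s)-f_0(s)$ for $0<s<p$. This is an odd function, and
\begin{equation}\label{eq:difference}
\frac{t^g(\Delta_K-\Delta_{a,b})}{1-t}=1-t^p+\sum_{s=1}^{p-1}e(s)t^s .
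\end{equation}
The left side vanishes at every mixed root of unity. So the Fourier transform of $e$ is supported on the $a$-th and $b$-th roots of unity, and $e$ is the sum of a function of $s \bmod a$ and a function of $s\bmod b$. Write each residue modulo $p$ uniquely as $bi+aj$ with $|i|\le(a-1)/2$ and $|j|\le(b-1)/2$. Then
\[
e(bi+aj)=U(i)+V(j),\qquad\text{where } U(i)=e(bi),\quad V(j)=e(aj).
\]

Let $n=bi+aj\neq0$, so that $|n|<p$, and let $s\in(0,p)$ be its residue. The least element of the semigroup congruent to $s-h$ modulo $p$ is
\[
b\Bigl(i+\frac{a-1}2\Bigr)+a\Bigl(j+\frac{b-1}2\Bigr)=n+p-h .
\]
Hence $f_0(s)=1$ exactly when $s\ge n+p$, that is, when $n<0$. Therefore
\begin{equation}\label{eq:signs}
U(i)+V(j)\in\{0,1\}\ \text{ if } bi+aj>0,\qquad U(i)+V(j)\in\{-1,0\}\ \text{ if } bi+aj<0 .
\end{equation}
For $i,j>0$, the numbers $U(i)$, $V(j)$ and $U(i)+V(j)$ all lie in $\{0,1\}$. So one of the odd functions $U$, $V$ is identically zero. Exchanging $a$ and $b$ if necessary, assume $U=0$.

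Let $N=\{\,b-2j : j>0,\ V(j)=1\,\}$. If $V(j)=1$, then \eqref{eq:signs} with $i=-(a-1)/2$ gives $2aj>b(a-1)$, so $b-2j<b/a$. In particular $a<b$ if $N\ne\emptyset$. If $N=\emptyset$, we may assume $a<b$ by symmetry.

Finally $\sum_i t^{bi}=[p]/[b]$, and so
\[
\sum_{s=1}^{p-1}e(s)t^s=\frac{[p]}{[b]}\sum_{j>0}V(j)\bigl(t^{aj}-t^{p-aj}\bigr)=-t^{p/2}\,\frac{[p]}{[b]}\sum_{m\in N}[am].
\]
Substitute this in \eqref{eq:difference} and multiply by $t^{-g}(1-t)=-t^{-p/2}[1]$. The result is
\[
\Delta_K-\Delta_{a,b}=[1][p]+\frac{[1][p]}{[b]}\sum_{m\in N}[am]=\Delta_{a,b}\Bigl([a][b]+[a]\sum_{m\in N}[am]\Bigr),
\]
which is \eqref{eq:form}.
\end{proof}

For the rest of this section and the next, $K$ is a knot satisfying \eqref{eq:form}, where $3\le a<b$ are odd and coprime, $p=ab$, and
\[
S^3_p(K)=Y_1\#Y_2,\qquad |H_1(Y_1)|=a,\qquad |H_1(Y_2)|=b .
\]

\begin{lemma}\label{lem:primes}
Every prime factor of $\prod_{\beta^b=1}E_N(\beta)$ divides $ab$.
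\end{lemma}

\begin{proof}
Suppose a prime $\ell\nmid ab$ divides the product, and let $\Bbbk$ be an algebraic closure of $\mathbb F_\ell$. Raising to the power $a$ permutes the $b$-th roots of unity, so there is $\beta\in\Bbbk$ with $\beta^b=1$ and $E_N(\beta^a)=0$. Since $E_N(1)=1$, we have $\beta\ne1$. Note that
\[
[a][b]=t^{-(a+b)/2}(t^a-1)(t^b-1),
\]
so $\Delta_K(\beta)=0$. The character $\beta$ is trivial on $Y_1$, and $H_1(Y_1;\Bbbk)=0$. Lemma~\ref{lem:twisted} thus gives $H_1(Y_2;\Bbbk_\beta)\ne0$.

Choose $\alpha\ne1$ with $\alpha^a=1$, and let $\zeta=\alpha\beta$. This root is mixed, and it induces the same character on $Y_2$ as $\beta$. By Lemma~\ref{lem:twisted}, $\zeta A-A^T$ has nullity at least two, so $\zeta$ is a multiple root of $\Delta_K$. But $\Delta_{a,b}$ has simple roots in $\Bbbk$, and at $\zeta$ the second factor in \eqref{eq:form} equals $\zeta^{-(a+b)/2}(\beta^a-1)(\alpha^b-1)\ne0$. This is a contradiction.
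\end{proof}

\section{Signatures and the proof of Theorem~\ref{thm:lspace}}\label{sec:sign}

Put $t=e^{2\pi i x/p}$ with $x$ real. The polynomials $E_N(t^a)$ and $E_N(t^a)+[a][b]$ become
\[
E(x)=1-4\sin\frac{\pi x}{b}\sum_{m\in N}\sin\frac{\pi m x}{b},\qquad
D(x)=E(x)-4\sin\frac{\pi x}{a}\sin\frac{\pi x}{b}.
\]
The function $E$ has period $b$, and $D(n)=E(n)$ whenever the integer $n$ is divisible by $a$ or $b$. We call any other integer \emph{mixed}.

For a knot $J$ with Seifert matrix $A$, let $\sigma_J(x)$ be the signature of the possibly singular Hermitian matrix $(1-t)A+(1-\bar t)A^T$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] The function $\sigma_J$ is even, vanishes near $x=0$, and is locally constant where $\Delta_J(t)\ne0$. At such points $\sigma_J(x)\equiv1-\sgn\Delta_J(t)\pmod 4$.
\item[(S2)] At a simple root of $\Delta_J$, one eigenvalue crosses zero. So the one-sided limits are $\sigma_J(x\pm0)=\sigma_J(x)\pm j$, where $j\in\{1,-1\}$.
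\item[(S3)] For $J=T_{a,b}$ and a mixed integer $0<n<p$, write $j_n$ for the sign in (S2). It depends only on whether $n$ is a sum of positive multiples of $a$ and $b$ \cite{Lith}. In particular $j_n$ is the same for all mixed $n$ with $0<n<b$.
\item[(S4)] For $0<n<p$, the Casson--Gordon invariant of $S^3_p(J)$ for the character $\mu\mapsto e^{2\pi i n/p}$ is $\sigma_J(n)-1+2n(p-n)/p$ \cite[Lemma~3.1]{CG}. This invariant is additive under connected sum and vanishes for the trivial character.
\end{enumerate}

\begin{proposition}\label{prop:sign}
Let $k$ be an integer with $0<k<b-1$ and $k\equiv(a-1)/2\pmod a$. Then the product $D\,E$ is not negative throughout $[k,k+1]$.
\end{proposition}

\begin{proof}
Let $S=\sigma_K-\sigma_{T_{a,b}}$. The $p$--surgery on $T_{a,b}$ is a sum of lens spaces of orders $a$ and $b$ \cite{Moser}. Applying (S4) to both knots and subtracting, we obtain
\begin{equation}\label{eq:additive}
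S(n)=u(n)+v(n)\qquad(n\in\Z),
\end{equation}
where $u$ has period $a$, $v$ has period $b$, and $u(0)=v(0)=0$. Both functions are even, since $S$ is. By (S1),
\begin{equation}\label{eq:modD}
S(x)\equiv1-\sgn D(x)\pmod 4\qquad\text{wherever }\Delta_K(t)\ne0 .
\end{equation}

We first find $S$ modulo $4$ at the integers. Given $n$, choose $n'$ and $n''$ with
\[
n'\equiv n \pmod a,\quad n'\equiv0\pmod b,\qquad n''\equiv0\pmod a,\quad n''\equiv n\pmod b .
\]
Then $S(n)=S(n')+S(n'')$ by \eqref{eq:additive}. Neither $n'$ nor $n''$ is mixed, and $D(n')=1$, $D(n'')=E(n)$. So \eqref{eq:modD} gives
\begin{equation}\label{eq:modE}
S(n)\equiv1-\sgn E(n)\pmod 4\qquad\text{if }E(n)\ne0 .
\end{equation}

Next we compute the jump of $S$ at an integer $n$ with $D(n)E(n)\neq0$. If $n$ is not mixed, then $D(n)E(n)>0$ and $S$ is constant near $n$. If $n$ is mixed, it gives a simple root of both Alexander polynomials, so $S(n\pm0)=S(n)\pm(j-j_n)$ for some $j\in\{1,-1\}$. Comparing \eqref{eq:modD} with \eqref{eq:modE} shows that $j=j_n$ if $D(n)E(n)>0$, and $j=-j_n$ if $D(n)E(n)<0$. Where $D\neq0$, the function $S$ does not jump between integers. Therefore
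\begin{equation}\label{eq:step}
S(n+1)-S(n)=
\begin{cases}
0&\text{if }DE>0\text{ on }[n,n+1],\\
-2j_n-2j_{n+1}&\text{if }DE<0\text{ on }[n,n+1].
\end{cases}
\end{equation}

Now suppose $DE<0$ on $[k,k+1]$. Both $k$ and $k+1$ are mixed and less than $b$. So (S3) and \eqref{eq:step} give $S(k+1)-S(k)=\pm4$.

We compute the same difference from \eqref{eq:additive}. Write $\delta u(n)=u(n+1)-u(n)$, and similarly for $v$. As $u$ is even, $\delta u(-1-n)=-\delta u(n)$. Since $2k\equiv-1\pmod a$, we get
\[
\delta u(k)=0,\qquad \delta u(k+1)+\delta u(k-1)=0 .
\]
Choose integers $k_+$ and $k_-$ with $k_\pm\equiv k\pm1\pmod a$ and $k_\pm\equiv k\pmod b$.

Let $W(x)=\sin(\pi x/a)\sin(\pi x/b)$, so that $D=E-4W$. Because $a$ and $b$ are odd, the sign of $W$ on $(n,n+1)$ is $(-1)^{r+s}$, where $r\in[0,a-1]$ and $s\in[0,b-1]$ are the residues of $n$ modulo $a$ and $b$. Passing from $k$ to $k_\pm$ changes $r$ from $(a-1)/2$ to $(a-1)/2\pm1$ and leaves $s$ unchanged. So it reverses the sign of $W$, while the values of $E$ are unchanged.

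On $[k,k+1]$, the assumption $DE<0$ means that $E$ is nowhere zero and that $W$ has the sign of $E$. Hence $WE\le0$, and so $DE>0$, on both intervals $[k_\pm,k_\pm+1]$. By \eqref{eq:step},
\[
\delta u(k+1)+\delta v(k)=0=\delta u(k-1)+\delta v(k).
\]
Adding these equations gives $\delta v(k)=0$. Thus $S(k+1)-S(k)=\delta u(k)+\delta v(k)=0$, a contradiction.
\end{proof}

We will apply this with the following observation:
\begin{equation}\label{eq:sine}
\sin\frac{\pi x}{a}\ \ge\ \cos\frac{\pi}{2a}\ \ge\ \frac{\sqrt3}{2}\qquad\text{on }[k,k+1],\ \text{ if } k\equiv\frac{a-1}2\pmod{2a}.
\end{equation}

\begin{lemma}\label{lem:nonempty}
The set $N$ is not empty.
\end{lemma}

\begin{proof}
Suppose it is, so that $E=1$. Let $k$ be the least integer with $k\ge b/10$ and $k\equiv(a-1)/2\pmod{2a}$. We claim that $k+1\le9b/10$. If $k=(a-1)/2$, this follows from $a<b$. Otherwise $b/10>(a-1)/2$, so $4b/5>4(a-1)\ge2a+1$, and then $k+1<b/10+2a+1<9b/10$.

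On $[k,k+1]$ we therefore have, by \eqref{eq:sine},
\[
D\ \le\ 1-2\sqrt3\,\sin\frac{\pi}{10}\ <\ 0 .
\]
This contradicts Proposition~\ref{prop:sign}.
\end{proof}

\begin{lemma}\label{lem:ratio}
With $d=(1+\max N)/2$, we have $b<43\,a\,(d+1)^2$.
\end{lemma}

\begin{proof}
For $0<y<\pi$ put
\[
\Phi(y)=\frac1{4\sin y}-\sum_{m\in N}\sin my .
\]
With $y=\pi x/b$ we have $E=4\Phi\sin y$ and $D=4\bigl(\Phi-\sin(\pi x/a)\bigr)\sin y$.

The polynomial $E_N$ has constant term $\pm1$ and top coefficient $1$. It cannot be positive on the whole unit circle, since its constant term would then exceed its other coefficients in absolute value. So $\Phi$ has a first zero $y_1$. As $\Phi\to\infty$ when $y\to0$, there is a last point $y_0<y_1$ with $\Phi(y_0)=\sqrt3/2$. On $(y_0,y_1)$ we have $0<\Phi<\sqrt3/2$.

Now $|N|\le d$ and $\sum_{m\in N}m\le d^2$. On $[y_0,y_1]$ it follows that $1/(4\sin y)\le d+1$, and hence
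\[
|\Phi'|\le4(d+1)^2+d^2\le5(d+1)^2 .
\]
So the corresponding open interval of values of $x$ has length at least $\sqrt3\,b/\bigl(10\pi(d+1)^2\bigr)$. If $b\ge43a(d+1)^2$, this length exceeds $7a/3\ge2a+1$. The interval then contains some $[k,k+1]$ with $k\equiv(a-1)/2\pmod{2a}$. There $E>0$, and $D<0$ by \eqref{eq:sine}. This contradicts Proposition~\ref{prop:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lspace}]
The reducing slope is $2g-1$ \cite{HLZ}, and $K$ is fibered \cite{Ni}. Theorem~\ref{thm:fibered} and Proposition~\ref{prop:poly} give $a$, $b$, $N$ and \eqref{eq:form}, which is (1) because $\Delta_{a,b}[a][b]=[1][ab]$. Lemma~\ref{lem:nonempty} shows that $N\ne\emptyset$. Lemmas~\ref{lem:primes} and \ref{lem:ratio} give (2) and (3).
\end{proof}

\section{Examples}

\subsection{Sharpness of the rank inequality}

\begin{example}
For $T_{a,b}$ with $p=ab$ we have $r_1=r_2=0$ and $2g-1=ab-a-b$, so equality holds in Proposition~\ref{prop:rank}.

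Suppose instead that $S^3_p(K)$ is reducible and has a non-trivial homology sphere summand, with $K$ fibered. Taking this summand as $Y_2$ and the rest as $Y_1$, we have $a_1=p$, $a_2=1$ and $r_2\ge2$. The proposition gives $2g-1\ge2p-1$, that is, $p\le g$. For such surgeries this improves the bound $p\le2g-1$ of \cite{MS}. Equality is attained by the $(p,1)$--cable of the trefoil, which has genus $p$.
\end{example}

\subsection{Polynomials of small genus}

Proposition~\ref{prop:sign} also excludes polynomials that satisfy all the conclusions of Theorem~\ref{thm:lspace}.

\begin{example}\label{ex:trefoil}
Let $a=3$, let $b=7$ or $11$, and let $N=\{1\}$, so that $E_N=t-1+t^{-1}$. Take $k=4$. For $x\in[4,5]$ put $s=\sin(\pi x/b)$. Then $1/2<s\le1$ and $\sin(\pi x/3)\le-\sqrt3/2$. Hence
\[
E=1-4s^2<0,\qquad D\ \ge\ 1-4s^2+2\sqrt3\,s\ >\ 0 .
\]
By Proposition~\ref{prop:sign}, no knot with either of these two Alexander polynomials has a $3b$--surgery that splits into summands with first homology of orders $3$ and $b$.
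\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Suppose $K$ is a counterexample. It is hyperbolic, so Theorem~\ref{thm:lspace} applies and $2g-1$ is not a prime power. If $g\le19$, then $(a,b)$ is one of $(3,5)$, $(3,7)$, $(3,11)$, $(5,7)$.

Let $m=\max N$. The top term of $\Delta_{a,b}(t)E_N(t^a)$ is $t^{\,g-(b-am)/2}$, while $[1][ab]$ begins with $t^g-t^{g-1}$. So the coefficient of $t^{g-1}$ in $\Delta_K$ vanishes if $b-am=2$. Hedden and Watson \cite{HW} proved that this coefficient is $-1$ for every L-space knot. This excludes $(3,5)$ and $(5,7)$, and it excludes $(3,11)$ with $m=3$. The two remaining cases are those of Example~\ref{ex:trefoil}.
\end{proof}

\section{Further discussion and questions}

\subsection{The remaining polynomials}

By Theorem~\ref{thm:lspace}, the Alexander polynomial of a counterexample among L-space knots differs by $[1][ab]$ from a polynomial shaped like that of an $(a,b)$--cable with non-trivial companion. Proposition~\ref{prop:sign} needs $E$ to be small on an entire unit interval, and our argument does not guarantee this when $E_N$ has large degree.

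\begin{question}
Is there a triple $(a,b,N)$ for which \eqref{eq:form} is the Alexander polynomial of an L-space knot, and for which the conclusions of Lemma~\ref{lem:primes} and Proposition~\ref{prop:sign} both hold?
\end{question}

A negative answer would prove the Cabling Conjecture for all L-space knots.

\subsection{Non-fibered knots}

The only place we use a fibration is the bound on the rank of $G'$ in Proposition~\ref{prop:rank}.

\begin{question}
Can $(2g-1)$--surgery on a non-fibered knot of genus $g$ be reducible?
\end{question}

By \cite{LS}, a negative answer would extend the conclusions of Corollary~\ref{cor:two} to all positive knots.

\end{document}
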